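\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Zeros of Differentials and $\lambda_g$-Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $\lambda_g$ conjecture by classical intersection theory,
without stable maps, virtual classes, localization or Hurwitz numbers.
Counting the zeros of a differential twisted by a line bundle of degree
zero shows that $\lambda_g$ annihilates a certain top Chern class.
The resulting relations are triangular, and they are the same in genus $g$
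with one marked point as in genus $0$ with $2g+1$ marked points.
The multinomial formula in genus $g$ then follows from the one in genus $0$.
\end{abstract}

\maketitle

\section{Introduction}

From the Virasoro constraints for $\bP^1$, Getzler and Pandharipande
\cite{Get-Pan} predicted the integrals of $\psi$ classes against
$\lambda_g$, the top Chern class of the Hodge bundle $\bE$ on $\Mbar_{g,n}$.
Put $b_0=1$, and $b_g=\int_{\Mbar_{g,1}}\psi_1^{2g-2}\lambda_g$ for $g>0$.
Their prediction, known as the $\lambda_g$ conjecture, is the following.

\begin{theorem}\label{thm:main}
Let $g\geq 0$, $n\geq 1$, and let $k_1,\dots,k_n$ be nonnegative integers
with sum $2g-3+n$. Then
\begin{equation}\label{eqn:lamg}
\int_{\Mbar_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g
=\binom{2g-3+n}{k_1,\dots,k_n}\,b_g .
\end{equation}
\end{theorem}

The constants $b_g$ were computed while (\ref{eqn:lamg}) was still open:
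by \cite[Theorem 2]{Fab-Pan1},
\begin{equation}\label{eqn:sin}
\sum_{g\geq 0}b_gt^{2g}=\frac{t/2}{\sin(t/2)}.
\end{equation}
For $g>0$, Theorem \ref{thm:main} thus takes the explicit form
\begin{equation}\label{eqn:formula}
\int_{\Mbar_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g
=\binom{2g-3+n}{k_1,\dots,k_n}
\frac{2^{2g-1}-1}{2^{2g-1}}\frac{|B_{2g}|}{(2g)!},
\end{equation}
with $B_{2g}$ the Bernoulli numbers.

Faber and Pandharipande \cite{Fab-Pan2} gave the first proof of
(\ref{eqn:lamg}). They produced relations by virtual localization on spaces
of stable maps, and showed that a matrix indexed by partitions is invertible.
The theorem also follows from the Virasoro conjecture for $\bP^1$, proved in
\cite{Giv, Oko-Pan}. Liu, Liu and Zhou \cite{LLZ2} obtained it as a limit of
the Mari\~no-Vafa formula, which they had proved \cite{LLZ1} from
(\ref{eqn:sin}) by localization on spaces of relative stable maps.
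Goulden, Jackson and Vakil \cite{GJV}, and later Kazarian \cite{Kaz},
derived it from the ELSV formula \cite{ELSV} and the cut-and-join equation.
These last derivations are short, but each starts from a difficult theorem
about a larger class of Hodge integrals.

The purpose of this note is to prove (\ref{eqn:lamg}) without any such theorem.
We use Mumford's relation $\lambda_g^2=0$, the Jacobian of a nodal curve,
and the usual rules for pushing forward $\psi$ classes. There is no
differential equation to solve, no matrix to invert and no combinatorial
identity to check. The evaluation (\ref{eqn:sin}) plays no part in the proof.
We quote it, as \cite{LLZ2} does, and only to pass from (\ref{eqn:lamg}) to
(\ref{eqn:formula}). The ELSV formula and the other identities
rederived in \cite{LLZ2} are not treated here.

Two of the ideas come from earlier work. Faber \cite{Fab} found relations on
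the moduli space of \emph{smooth} curves from the fact that a nonzero
differential cannot vanish on a divisor of degree greater than $2g-2$.
Pandharipande \cite{Pan1, Pan2} discovered that the relations among $\kappa$
classes on $\Mbar_{0,2g+m}$ also hold for $m$-pointed curves of compact type
of genus $g$, and observed that this implies (\ref{eqn:lamg})
\cite[Section 1.6]{Pan1}. His proof uses virtual localization and a rank
computation. We follow his comparison with genus $0$, but we get the relations
by carrying Faber's argument across the boundary. This step
(Theorem \ref{thm:vanishing}) is, as far as we know, new.

Section \ref{sec:prelim} collects the standard facts that we need.
Section \ref{sec:vanishing} contains the vanishing theorem, and
Section \ref{sec:lambda} deduces (\ref{eqn:lamg}) from it.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$, with rational Chow groups. We use the basic
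intersection theory of \cite{Ful}, which is valid for Deligne-Mumford
stacks \cite{Vis, Kre}.

\subsection{Mumford's relation and the string equation}

The top degree part of Mumford's identity $c(\bE)c(\bE^\vee)=1$ \cite{Mum} is
\begin{equation}\label{eqn:mumford}
\lambda_g^2=0\qquad (g>0).
\end{equation}
Stabilization does not change the Hodge bundle, so (\ref{eqn:mumford}) holds
for any family of connected pointed nodal curves of genus $g>0$.

If $f:\Mbar_{g,n+1}\to\Mbar_{g,n}$ forgets the last point, then
$f^*\lambda_g=\lambda_g$, and the string equation reads
\begin{equation}\label{eqn:string}
f_*\frac{1}{\prod_{i=1}^n(1-t_i\psi_i)}
=\frac{t_1+\cdots+t_n}{\prod_{i=1}^n(1-t_i\psi_i)}.
\end{equation}
A well known consequence is
\begin{equation}\label{eqn:zero}
\int_{\Mbar_{0,n}}\frac{1}{\prod_{i=1}^n(1-t_i\psi_i)}
=(t_1+\cdots+t_n)^{n-3},
\end{equation}
which is the case $g=0$ of (\ref{eqn:lamg}).

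\subsection{$\kappa$ classes}\label{sec:kappa}

From now on $m\geq 1$ and
$$
N=2g-2+m>0.
$$
For a nodal curve $C$ of genus $g$ with marked points $q_1,\dots,q_m$,
or a family of such curves, we write
$$
\Omega=\omega_C(q_1+\cdots+q_m).
$$
This line bundle has degree $N$. The class $\kappa_a$ on $\Mbar_{g,m}$ is the
push-forward of $c_1(\Omega)^{a+1}=\psi_{m+1}^{a+1}$ from the universal curve
$\Mbar_{g,m+1}$. In particular $\kappa_{-1}=0$ and $\kappa_0=N$.
We call a polynomial in $\kappa_1,\kappa_2,\dots$ \emph{universal} if its
coefficients depend on $g$ and $m$ only through $N$.

Let $f:\Mbar_{g,m+n}\to\Mbar_{g,m}$ forget $n$ further points
$p_1,\dots,p_n$, and let $\psi_i$ now denote the cotangent class at $p_i$.
Then
\begin{equation}\label{eqn:universal}
f_*(\psi_1^{k_1}\cdots\psi_n^{k_n})
\ \text{ is a universal polynomial in the $\kappa$ classes.}
\end{equation}
Indeed, (\ref{eqn:string}) removes the points with exponent $0$ one at a time,
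and for $a_1,\dots,a_n\geq 0$ one has Faber's formula (see \cite{Arb-Cor})
$$
f_*(\psi_1^{a_1+1}\cdots\psi_n^{a_n+1})
=\sum_{\sigma\in S_n}\ \prod_{\text{cycles $c$ of $\sigma$}}
\kappa_{\sum_{i\in c}a_i}.
$$

\subsection{Points that may collide}\label{sec:light}

Let $\Mbar_{g,m|n}$ be Hassett's moduli space \cite{Has} of connected nodal
curves $C$ of genus $g$ with smooth points $q_1,\dots,q_m,p_1,\dots,p_n$,
where only the $p_i$ may coincide with one another, and where
$\Omega(\eta\sum p_i)$ is ample for every rational $\eta>0$.
Thus $\Omega$ has nonnegative degree on each component of $C$.
The stack $\Mbar_{g,m|n}$ is smooth, proper and irreducible. Let
$$
\epsilon:\Mbar_{g,m|n}\to\Mbar_{g,m}
$$
forget the $p_i$. Let $K_i$ be the cotangent class at $p_i$, and let
$\Delta_{ij}$ be the divisor $p_i=p_j$. The next lemma summarizes the rules of
\cite{Fab} and \cite[Section 3.5]{Pan1}.

\begin{lemma}\label{lem:push}
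We have
$\epsilon_*(K_1^{a_1+1}\cdots K_n^{a_n+1})=\kappa_{a_1}\cdots\kappa_{a_n}$
for all $a_i\geq -1$. If a monomial in the $K_i$ and $\Delta_{ij}$ contains
some $\Delta_{ij}$, then its push-forward is a universal polynomial whose
terms have fewer than $n$ factors.
\end{lemma}

\begin{proof}
The stabilization of $(C,q_1,\dots,q_m)$ contracts only components on which
$\Omega$ has degree $0$, so it pulls $\Omega$ back to $\Omega$.
The images of the $p_i$ define a birational morphism from $\Mbar_{g,m|n}$ to
the $n$-th fiber power of the universal curve over $\Mbar_{g,m}$, and $K_i$ is
the pull-back of $c_1(\Omega)$ from the $i$-th factor. This gives the first
assertion.

The divisor $\Delta_{ij}$ is a copy of $\Mbar_{g,m|n-1}$. On it $K_j$
restricts to $K_i$, $\Delta_{jl}$ to $\Delta_{il}$ for $l\neq i,j$, and
$\Delta_{ij}$ to $-K_i$. These rules do not involve $g$ or $m$, and the second
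assertion follows by induction on $n$.
\end{proof}

\section{A Vanishing Theorem}\label{sec:vanishing}

Write $S=\Mbar_{g,m|n}$. Fix positive integers $k_1,\dots,k_n$ with sum $d$,
and let $D=k_1p_1+\cdots+k_np_n$. Let $\bF$ be the vector bundle of rank $d$
on $S$ with fiber $H^0(D,\Omega|_D)$.

\begin{theorem}\label{thm:vanishing}
If $d>N$, then $\lambda_g\,c_d(\bF)=0$.
\end{theorem}

Call a point of $C$ \emph{special} if it is a node or one of the $q_j$.
Every component of $C$ contains a special point. The idea of the proof is that
a section of $\Omega$ vanishing on $D$ must vanish on a component, hence at a
special point $x$, and that the line $\Omega_x$ is trivialized by the residue.
To make use of this we need vanishing at $x$ to be a nontrivial condition,
whereas the residue theorem may force every section to vanish there.
We therefore twist $\Omega$ by a variable line bundle of degree zero.

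\subsection{Twisted differentials}

Let $x$ be a special point of $C$. Let $C'$ be the normalization of $C$ at $x$
(so $C'=C$ if $x$ is a marked point), and let $B$ be the sum of the points
$q_j\neq x$. A connected component of $C'$ disjoint from $B$ is called a
\emph{tail at $x$}. There is at most one: either $m=1$, $x=q_1$ and the tail is
$C$, or $x$ is a separating node and the tail is a side carrying no $q_j$.
If the tail $Y$ has genus $h$, then $2h-1=\deg\Omega|_Y\geq 0$. Hence
\emph{a tail has positive genus}.

\begin{lemma}\label{lem:ev}
Let $L$ be a line bundle of degree $0$ on every component of $C$. Then
$H^1(C,\Omega\otimes L)=0$. The evaluation map
$H^0(C,\Omega\otimes L)\to(\Omega\otimes L)_x$ at a special point $x$ is
surjective, unless there is a tail $Y$ at $x$ and $L|_Y$ is trivial.
\end{lemma}

\begin{proof}
On a connected nodal curve, a nonzero section of a line bundle of degree $0$
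on every component vanishes nowhere. So $H^0(C,L^{-1}(-\sum q_j))=0$, and Serre
duality gives the first assertion.
The subsheaf of $\Omega\otimes L$ of sections vanishing at $x$ is the direct
image of $\omega_{C'}(B)\otimes L$. Its $H^1$ is dual to $H^0(C',L^{-1}(-B))$,
which is zero unless $L$ is trivial on a connected component of $C'$ disjoint
from $B$.
\end{proof}

Let $J\to S$ be the relative Jacobian, which parametrizes the line bundles $L$
of Lemma \ref{lem:ev}. It is a smooth separated group scheme over $S$
\cite[Section 9.4, Theorem 1]{BLR}, with Lie algebra $\bE^\vee$. We normalize
the universal line bundle to be trivial along $q_1$. It then restricts to
$\cO$ over the zero section $e:S\to J$.

By Lemma \ref{lem:ev}, the spaces $H^0(C,\Omega\otimes L)$ form a vector
bundle $\rho:V\to J$. A point of $V$ is a point of $S$ together with a pair
$(L,s)$, where $s\in H^0(C,\Omega\otimes L)$. Let $z:S\to V$ be the section
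given by $(L,s)=(\cO,0)$.

\subsection{Sections vanishing at a special point}

Let $T$ be the stack of points of $S$ with a chosen special point $x$. It is the
disjoint union of $m$ copies of $S$ and the locus of nodes in the universal
curve. So $T$ is smooth and the projection $\xi:T\to S$ is finite. We write
$J_T$ and $V_T$ for the pull-backs of $J$ and $V$ to $T$, and we keep the names
$e,\rho,z,\xi$ for the induced maps. Let $Z\subset V_T$ be the closed substack
defined by $s(x)=0$.

\begin{lemma}\label{lem:support}
If a class $\alpha\in A^*(V_T)$ is represented by a cycle supported on $Z$,
then $\lambda_g\, z^*\alpha=0$ in $A^*(T)$.
\end{lemma}

\begin{proof}
We replace $T$ by one of its connected components. Then either there is never
a tail at $x$, or the tails form a family $Y\to T$ of some genus $h>0$.
Let $\iota:W\hookrightarrow J_T$ be the closed locus where $L|_Y$ is trivial,
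with $W=\emptyset$ if there is no tail. Put
$\ell=c_1((\Omega\otimes L)_x)\in A^1(J_T)$.

Pull-back to a vector bundle is an isomorphism on Chow groups
\cite[Theorem 3.3]{Ful}. So $\alpha=\rho^*\gamma$ for a unique class $\gamma$,
and $z^*\alpha=e^*\gamma$. Over $J_T\setminus W$, Lemma \ref{lem:ev} shows that
$Z$ is a subbundle of $V_T$ of corank one, with class $\rho^*\ell$.
Every class on this subbundle is also pulled back from $J_T\setminus W$, so the
restriction of $\gamma$ to $J_T\setminus W$ is a multiple of $\ell$.
By excision \cite[Proposition 1.8]{Ful},
$$
\gamma=\ell\,\beta+\iota_*\delta
\qquad\text{for some }\beta\in A^*(J_T),\ \delta\in A^*(W).
$$
The residue at $x$ trivializes $\Omega_x$ up to sign, so
$e^*\ell=c_1(\Omega_x)=0$. This finishes the proof if there is no tail.

If there is a tail, then $J_T=J_Y\times_TW$, where $J_Y$ is the Jacobian of $Y$
and $W$ is identified with the Jacobian of the other side of $x$ (with $T$, if
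$Y=C$). Likewise the Hodge bundle $\bE_Y$ of $Y$ is a direct summand of $\bE$.
Thus $W$ is smooth, it contains the zero section, and its normal bundle is the
pull-back of $\bE_Y^\vee$. The self-intersection formula
\cite[Corollary 6.3]{Ful} gives
\begin{equation}\label{eqn:tail}
z^*\alpha=e^*\iota_*\delta=(-1)^hc_h(\bE_Y)\,e_W^*\delta,
\end{equation}
where $e_W$ is the zero section of $W$. But $\lambda_g$ is also a multiple of
$c_h(\bE_Y)$, and $c_h(\bE_Y)^2=0$ by (\ref{eqn:mumford}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:vanishing}}

Let $\widetilde{\bF}$ be the vector bundle of rank $d$ on $V$ with fiber
$H^0(D,(\Omega\otimes L)|_D)$, so that $z^*\widetilde{\bF}=\bF$.
It has the tautological section $s|_D$, and $c_d(\widetilde{\bF})$ is
represented by a cycle supported on the zero locus of this section
\cite[Proposition 14.1]{Ful}.

Suppose that $s|_D=0$. Since $d>N$, there is a component of $C$ on which $D$
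has larger degree than $\Omega\otimes L$. Then $s$ vanishes on that component,
and hence at a special point. So the zero locus lies in the image of $Z$ under
the finite map $\xi:V_T\to V$. As our coefficients are rational,
$c_d(\widetilde{\bF})=\xi_*\alpha$ for a cycle $\alpha$ supported on $Z$.
Since $V$ is smooth over $S$, we have $z^*\xi_*=\xi_*z^*$
\cite[Theorem 6.2]{Ful}. Therefore, by Lemma \ref{lem:support},
$$
\lambda_g\,c_d(\bF)=\lambda_g\,z^*\xi_*\alpha=\xi_*(\lambda_g\,z^*\alpha)=0.
$$
This proves Theorem \ref{thm:vanishing}. \qed

\section{$\lambda_g$-Integrals and Genus Zero}\label{sec:lambda}

\subsection{Relations among $\kappa$ classes}

\begin{lemma}\label{lem:relation}
Let $a_1,\dots,a_n$ be positive integers with $\sum(a_i+1)>N$. There is a
universal polynomial $R$ of degree $\sum a_i$, whose terms have fewer than $n$
factors, such that
\begin{equation}\label{eqn:relation}
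\lambda_g\,(\kappa_{a_1}\cdots\kappa_{a_n}-R)=0
\quad\text{in } A^*(\Mbar_{g,m}).
\end{equation}
\end{lemma}

\begin{proof}
Take $k_i=a_i+1$. Adding the points of $D$ one at a time filters $\bF$, with
successive quotients
$$
\Omega\bigl(-k_1p_1-\cdots-k_{i-1}p_{i-1}-(j-1)p_i\bigr)\big|_{p_i},
\qquad 1\leq i\leq n,\quad 1\leq j\leq k_i.
$$
Hence
$$
c_d(\bF)=\prod_{i=1}^n\prod_{j=1}^{k_i}
\Bigl(jK_i-\sum_{l<i}k_l\Delta_{li}\Bigr)
=\prod_{i=1}^nk_i!\,K_i^{k_i}+(\text{terms containing some }\Delta_{li}).
$$
By Theorem \ref{thm:vanishing}, the product of this class with $\lambda_g$ is
zero. Push it forward by Lemma \ref{lem:push} and divide by $\prod k_i!$.
\end{proof}

For example, let $N=3$ and $a_1=a_2=1$. Then
$$
c_4(\bF)=2K_1^2(K_2-2\Delta_{12})(2K_2-2\Delta_{12})
=4K_1^2K_2^2-20K_1^3\Delta_{12},
$$
so $\kappa_1^2=5\kappa_2$ on $\Mbar_{0,5}$ and
$\lambda_2\kappa_1^2=5\lambda_2\kappa_2$ on $\Mbar_{2,1}$.

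\begin{corollary}\label{cor:compare}
Let $g>0$, and let $P\in\bQ[\kappa_1,\kappa_2,\dots]$. Then
\begin{equation}\label{eqn:compare}
\int_{\Mbar_{g,1}}\lambda_g\,P=b_g\int_{\Mbar_{0,2g+1}}P.
\end{equation}
\end{corollary}

\begin{proof}
We may assume that $P$ is a monomial of degree $2g-2$, since in any other
degree both sides vanish. If $g=1$, then $P=1$ and (\ref{eqn:compare}) is the
definition of $b_1$. For $g>1$ we use induction on the number $n$ of factors of
$P$. If $n=1$, then $P=\kappa_{2g-2}$, and the string equation gives
$$
\int_{\Mbar_{g,1}}\lambda_g\kappa_{2g-2}
=\int_{\Mbar_{g,2}}\lambda_g\psi_2^{2g-1}=b_g,
\qquad
\int_{\Mbar_{0,2g+1}}\kappa_{2g-2}
=\int_{\Mbar_{0,2g+2}}\psi_{2g+2}^{2g-1}=1.
$$
Now let $P=\kappa_{a_1}\cdots\kappa_{a_n}$ with $n\geq 2$. Both $\Mbar_{g,1}$
and $\Mbar_{0,2g+1}$ have $N=2g-1$, and $\sum(a_i+1)=2g-2+n>N$. Since
$\lambda_0=1$, Lemma \ref{lem:relation} lets us replace $P$ by the same
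polynomial $R$ on both sides of (\ref{eqn:compare}). The induction hypothesis
applies to each term of $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By (\ref{eqn:zero}) we may assume $g>0$. By (\ref{eqn:universal}), the
push-forwards of $\psi_1^{k_1}\cdots\psi_n^{k_n}$ under the two maps
$$
\Mbar_{g,1+n}\to\Mbar_{g,1},\qquad \Mbar_{0,2g+1+n}\to\Mbar_{0,2g+1}
$$
that forget $p_1,\dots,p_n$ are given by the same polynomial in the $\kappa$
classes. Applying (\ref{eqn:string}), Corollary \ref{cor:compare} and
(\ref{eqn:zero}) in turn, we find
\begin{align*}
(t_1+\cdots+t_n)\int_{\Mbar_{g,n}}\frac{\lambda_g}{\prod_{i=1}^n(1-t_i\psi_i)}
&=\int_{\Mbar_{g,1+n}}\frac{\lambda_g}{\prod_{i=1}^n(1-t_i\psi_i)}\\
&=b_g\int_{\Mbar_{0,2g+1+n}}\frac{1}{\prod_{i=1}^n(1-t_i\psi_i)}\\
&=b_g\,(t_1+\cdots+t_n)^{2g-2+n}.
\end{align*}
Dividing by $t_1+\cdots+t_n$ and taking the coefficient of
$t_1^{k_1}\cdots t_n^{k_n}$ gives (\ref{eqn:lamg}). \qed

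\begin{remark}
The class $c_h(\bE_Y)$ in (\ref{eqn:tail}) vanishes over curves of compact type
\cite{vdG}. There the same proof gives $c_d(\bF)=0$, and (\ref{eqn:relation})
holds without the factor $\lambda_g$. So in degree $r>0$ the $\kappa$ ring of
$m$-pointed curves of compact type is spanned by the monomials with at most
$N-r$ factors. This recovers the spanning half of Pandharipande's basis theorem
\cite{Pan1, Pan2}.
\end{remark}

\end{document}
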